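\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\fX}{\mathbf{X}}

\title{A Short Proof of Approximate Maximin Fairness\\ under Interval Scheduling Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Li and Zhang studied the allocation of interval jobs to agents who each run one machine. They showed that a $1/3$-approximate maximin share schedule always exists, and that a $(0.24-\epsilon)$-approximate one can be found in polynomial time. We derive both statements from one loop and one counting argument. The loop is the known rule of swapping a minimal envied set out of the unallocated jobs. It never computes or guesses a maximin share, and it needs no pre-processing, matching or restart. With a classical single-machine subroutine, the same count raises the best known polynomial-time ratio from $2/7$ to $1/3-\epsilon$.
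\end{abstract}

\section{Introduction}

Suppose that an agency has to share a day's bookings among its interpreters. Each booking has a duration and must be served within a given time window. No interpreter can serve two bookings at once, and the interpreters disagree about which bookings are attractive. This is the \emph{fair interval scheduling problem} (FISP) of Li, Li and Zhang \cite{LLZ}. Their first fairness criterion is the \emph{maximin share} (MMS) of Budish \cite{Budish}: the utility that an agent can secure by forming one bundle per agent and receiving the worst.

The main theorem of \cite{LLZ} (Main Result 1 there, which collects Theorems 1 and 2) has two halves. First, a $1/3$-MMS schedule always exists. Second, a $\beta$-approximation for scheduling a single machine yields a $\frac{\beta}{\beta+2}(1-\epsilon)$-MMS schedule in polynomial time, and the ratio $0.24-\epsilon$ is achievable.

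The known proofs give each agent a target tied to her maximin share and remove agents as their targets are met. The shares are NP-hard to compute, so the second half takes additional work. In \cite{LLZ}, large jobs are removed using a monotonicity lemma, and bags are then filled up to the targets. An outer loop lowers the targets and restarts, and the analysis is repeated to show that one agent's wrong target does not harm the others. We show that all of this can be dropped if each agent's target is simply to improve on the bundle she already holds.

\subsection{Main Results}

\textbf{A short proof.} While some agent envies a feasible set of unallocated jobs, we shrink that set to a minimal one that somebody envies and give it to such an agent. She returns her old bundle. At the end, an agent with utility $t$ sees every bundle as either a single job or worth at most $2t$. She also sees no feasible set of unallocated jobs worth more than $t$. A count then bounds her maximin share by $2t+t$. To obtain polynomial time, we only ignore improvements by a factor of at most $1+\epsilon$.

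\medskip
\noindent\textbf{Main Result 1.} Every FISP instance has a $1/3$-MMS schedule. For any $0<\epsilon<1$, a polynomial-time $\beta$-approximation for one machine yields a $\frac{\beta}{(1+2\beta)(1+\epsilon)}$-MMS schedule in polynomial time. This ratio is at least $\frac{\beta}{\beta+2}(1-\epsilon)$. In particular, a $0.24$-MMS schedule can be found in polynomial time.

\medskip
This contains the full theorem of \cite{LLZ}, and Section~\ref{sec:mms} is its whole proof. As in \cite{LLZ}, the numerical ratio comes from plugging in a known single-machine algorithm.

\medskip
\textbf{A better ratio.} Section~\ref{sec:better} describes and analyses that single-machine algorithm, so the paper relies on no outside result. The algorithm loses a factor of about $2$ against one feasible set, but only about $1+1/k$ against the average of $k$ disjoint feasible sets. Our count needs only the average.

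\medskip
\noindent\textbf{Main Result 2.} For any $0<\epsilon<1/3$, a $(1/3-\epsilon)$-MMS schedule can be found in time polynomial in the input size and $1/\epsilon$.

\subsection{Related Works}

FISP is a special case of fair division over a hereditary set system. In that setting, Li and Vetta \cite{LV} proved the existence of $11/30$-MMS allocations, after a short warm-up proof for $1/3$. The warm-up normalizes the shares, reduces away large items, hands out smallest sets that meet the target, and averages. Our Lemma~\ref{lem:count} adapts their count. Their polynomial-time version is developed separately and assumes exact value queries, which are NP-hard for FISP. Hummel \cite{Hummel} proved the existence of $1/2$-MMS allocations by the lone divider method, which rests on envy-free matchings \cite{AS}. A variant of his algorithm gives $2/7$ in polynomial time for FISP, the best previous ratio we know of.

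For existence alone, the warm-up of \cite{LV} is about as short as our argument, and the ratios of \cite{LV,Hummel} are better than $1/3$. Our simplification concerns the theorem as a whole. The existence proof already is the efficient algorithm, and the only addition is a few lines bounding the number of rounds.

The swap rule is rule $U_1$ of Chaudhury, Kavitha, Mehlhorn and Sgouritsa \cite{CKMS}. They used it, with two other rules, to obtain envy-freeness up to any good (EFX), and they deduced an MMS guarantee for additive utilities. Barman, Khan, Shyam and Sreenivas \cite{BKSS} ran the rule under feasibility constraints, including an approximate version, to obtain envy guarantees. What we add is that this rule alone proves the MMS theorem for FISP. Such an implication needs structure: for submodular utilities, even envy-freeness gives no constant fraction of the maximin share \cite{FF}.

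The algorithm and analysis in Lemma~\ref{lem:single} follow the two-phase algorithm of Berman and DasGupta \cite{BD}, also obtained through the local ratio technique by Bar-Noy et al.\ \cite{BBFNS}. Only their use in Theorem~\ref{thm:third} is ours.

\section{Preliminaries}

\subsection{Fair Interval Scheduling Problem}

There are a set $J$ of $n$ jobs and $m$ agents $a_1,\dots,a_m$. Job $j$ has a release time $r_j$, a deadline $d_j$ and a processing time $p_j\leqslant d_j-r_j+1$, all positive integers. It must be processed in $p_j$ consecutive time slots among $r_j,\dots,d_j$. A set of jobs is \emph{feasible} if one machine can process all of them without overlap. Agent $a_i$ has utility $u_i(j)\geqslant 0$ for job $j$, and for $Y\subseteq J$,
\[
u_i(Y)=\max\Big\{\sum_{j\in S}u_i(j) : S\subseteq Y \text{ is feasible}\Big\}.
\]
Feasibility is the same for all agents and passes to subsets. Hence every $u_i$ is additive on the subsets of a feasible set.

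A \emph{subroutine} takes an agent $a_i$ and a set $Y\subseteq J$ and returns a feasible set $F_i(Y)\subseteq Y$. For $0<\beta\leqslant 1$, it is a \emph{$\beta$-approximation} if $u_i(F_i(Y))\geqslant\beta\, u_i(Y)$ always holds. Exhaustive search has $\beta=1$.

\subsection{Solution Concepts}

A \emph{schedule} $\fX=(X_1,\dots,X_m)$ consists of pairwise disjoint feasible sets, called \emph{bundles}. The unallocated jobs form the \emph{charity} $X_0=J\setminus(X_1\cup\dots\cup X_m)$. The maximin share of $a_i$ is
\[
\MMS_i=\max_{\text{schedules }(P_1,\dots,P_m)}\ \min_{1\leqslant \ell\leqslant m}u_i(P_\ell).
\]
Allowing infeasible sets $P_\ell$ would not change this value, since each can be replaced by its best feasible subset.

\begin{definition}[$\alpha$-MMS schedule]
A schedule $\fX$ is $\alpha$-MMS if $u_i(X_i)\geqslant\alpha\cdot\MMS_i$ for every agent $a_i$.
\end{definition}

\section{Approximately MMS Scheduling}\label{sec:mms}

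\subsection{Algorithmic Framework}

Fix a subroutine and a number $\epsilon\geqslant0$. Given the current schedule, agent $a_i$ \emph{wants} a feasible set $S$ if
\[
u_i(S)>(1+\epsilon)\,u_i(X_i).
\]

\begin{algorithm}[htb]
\caption{Swapping with the Charity}\label{alg:swap}
\begin{algorithmic}[1]
\STATE Start with $X_1=\dots=X_m=\emptyset$.
\WHILE{some agent $a_i$ wants the set $S=F_i(X_0)$}
\STATE As long as there is a job $j\in S$ such that some agent wants $S\setminus\{j\}$, delete $j$ from $S$.
\STATE Choose an agent $a_h$ who wants $S$ and set $X_h=S$. Her old bundle joins the charity.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stop}
Algorithm~\ref{alg:swap} ends with a schedule in which no agent wants a proper subset of any bundle, and no agent $a_i$ wants $F_i(X_0)$.
\end{lemma}

\begin{proof}
Each new bundle is a feasible subset of the charity, so $\fX$ remains a schedule. Each round strictly raises one agent's utility and changes no other, so the loop ends. When a bundle is assigned, line 3 ensures that nobody wants a proper subset of it. This stays true because utilities never drop. The last claim is the stopping condition.
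\end{proof}

\begin{lemma}\label{lem:count}
Let $\fX$ be the output, fix an agent $a_i$, and put $t=(1+\epsilon)u_i(X_i)$. For some $k\geqslant1$ there are disjoint feasible sets $Q_1,\dots,Q_k\subseteq X_0$ with
\[
k\cdot\MMS_i\leqslant(2k-1)\,t+\sum_{\ell=1}^k u_i(Q_\ell).
\]
\end{lemma}

\begin{proof}
Call a bundle of $\fX$ \emph{light} if it is worth at most $2t$ to $a_i$, and let $k$ be the number of light bundles. One of them is $X_i$, which is worth at most $t$. So $k\geqslant1$, and the utilities of the jobs in light bundles sum to at most $(2k-1)t$.

A bundle with two or more jobs splits into two proper subsets, each worth at most $t$ by Lemma~\ref{lem:stop}, so it is light. Hence the other $m-k$ bundles are single jobs. In a schedule attaining $\MMS_i$, some $k$ bundles $P_1,\dots,P_k$ avoid these $m-k$ jobs. Their total utility is at least $k\cdot\MMS_i$, and each of their jobs lies in a light bundle or in $X_0$. Take $Q_\ell=P_\ell\cap X_0$.
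\end{proof}

\begin{theorem}\label{thm:exist}
With a $\beta$-approximation as its subroutine, Algorithm~\ref{alg:swap} returns a $\frac{\beta}{(1+2\beta)(1+\epsilon)}$-MMS schedule. Taking $\beta=1$ and $\epsilon=0$, every FISP instance has a $1/3$-MMS schedule.
\end{theorem}

\begin{proof}
Use the notation of Lemma~\ref{lem:count}. Since $a_i$ does not want $F_i(X_0)$, we have $u_i(Q_\ell)\leqslant u_i(X_0)\leqslant t/\beta$ for every $\ell$. Dividing the inequality of the lemma by $k$ gives $\MMS_i\leqslant(2+1/\beta)\,t$.
\end{proof}

\subsection{Polynomial-time Implementation}

The algorithm needs no change. Each round makes at most $m$ subroutine calls. The rest of the round only evaluates subsets of feasible sets, which is done by addition. It remains to count the rounds.

\begin{lemma}\label{lem:rounds}
For $\epsilon>0$, Algorithm~\ref{alg:swap} has at most $mn(1+\log_{1+\epsilon}n)$ rounds.
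\end{lemma}

\begin{proof}
The successive bundles that $a_h$ receives have positive utilities, each more than $1+\epsilon$ times the previous one. If her favorite job in a bundle is $j$, the bundle is worth between $u_h(j)$ and $n\,u_h(j)$. So each job is her favorite in at most $1+\log_{1+\epsilon}n$ of these bundles. Sum over agents and jobs.
\end{proof}

\begin{theorem}\label{thm:poly}
For $0<\epsilon<1$ and a polynomial-time $\beta$-approximation, Algorithm~\ref{alg:swap} finds a $\frac{\beta}{\beta+2}(1-\epsilon)$-MMS schedule in time polynomial in the input size and $1/\epsilon$. Moreover, a $0.24$-MMS schedule can be found in polynomial time for every FISP instance.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:exist} and Lemma~\ref{lem:rounds}, because $1+2\beta\leqslant\beta+2$ and $\frac1{1+\epsilon}\geqslant1-\epsilon$. For every $0<\delta<1$, there is a $\frac{1-\delta}{2}$-approximation that runs in time polynomial in the input size and $1/\delta$ (see \cite{BD,BBFNS}; it is also the case $k=1$ of Lemma~\ref{lem:single} below). With $\beta=0.49$ and $\epsilon=0.01$, the ratio in Theorem~\ref{thm:exist} is $0.49/(1.98\cdot1.01)>0.24$.
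\end{proof}

This completes the proof of Main Result 1.

\begin{remark}
In \cite{LLZ}, the constant $0.24$ comes from the $0.644$-approximation of Im, Li and Moseley \cite{ILM}. That single-machine guarantee is stated for maximizing the number of scheduled jobs. The proof above avoids it and uses only the elementary approximation for arbitrary utilities.
\end{remark}

\begin{remark}
For $\epsilon=0$, Lemma~\ref{lem:stop} says that the output is EFX, and hence envy-free up to one item. So one schedule meets both fairness criteria studied in \cite{LLZ}.
\end{remark}

\section{A Better Polynomial-time Ratio}\label{sec:better}

We now present the subroutine of \cite{BD,BBFNS} and use it to prove Main Result 2.

\subsection{The Single-machine Subroutine}

Fix a set $Y\subseteq J$, a utility function $u=u_i$, and $0<\delta<1$. A \emph{placement} is a pair $(j,e)$ with $j\in Y$ and an integer $e$ satisfying $r_j+p_j-1\leqslant e\leqslant d_j$. It occupies the slots $e-p_j+1,\dots,e$. The subroutine builds a list of \emph{entries} $(j',e',v')$, each a placement together with a positive value. Such an entry \emph{hits} the placement $(j,e)$ if $j'=j$ or if $(j,e)$ occupies slot $e'$. The \emph{load} $L(j,e)$ is the total value of the entries that currently hit $(j,e)$.

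\begin{algorithm}[htb]
\caption{Two-phase Selection}\label{alg:single}
\begin{algorithmic}[1]
\STATE Start with an empty list.
\WHILE{some placement $(j,e)$ has $L(j,e)<(1-\delta)u(j)$}
\STATE Choose such a placement with the smallest $e$, and append the entry $(j,\,e,\,u(j)-L(j,e))$.
\ENDWHILE
\STATE Scan the list backwards. Keep an entry unless it hits the placement of an entry already kept.
\STATE Return the set $S$ of jobs of the kept entries.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:single}
Algorithm~\ref{alg:single} runs in time polynomial in the input size and $1/\delta$. It returns a feasible set $S\subseteq Y$ such that, for every $k\geqslant1$ and all disjoint feasible sets $Q_1,\dots,Q_k\subseteq Y$,
\[
(1-\delta)\sum_{\ell=1}^k u(Q_\ell)\leqslant(k+1)\,u(S).
\]
\end{lemma}

\begin{proof}
\emph{Running time.} Each entry of job $j$ has value more than $\delta u(j)$ and hits every placement of $j$. So $j$ gets at most $1/\delta$ entries. Also, $L(j,e)<L(j,e-1)$ is possible only if some entry has $e'=e-p_j$. To find the earliest placement of $j$ that passes the test in line 2, it therefore suffices to try $e=r_j+p_j-1$, and $e=e'+p_j$ for each entry.

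\emph{Feasibility.} Loads only grow, so the list is in nondecreasing order of $e$. Suppose that a kept entry $(j',e',v')$ precedes a kept entry $(j,e,v)$. It does not hit $(j,e)$, and $e'\leqslant e$. Hence $j'\neq j$ and $e'\leqslant e-p_j$. Thus the kept placements belong to distinct jobs and do not overlap.

\emph{Utility.} Let $V$ be the total value of the final list. For a kept entry $(j,e,v)$, line 3 shows that $u(j)$ equals $v$ plus the values of the earlier entries that hit $(j,e)$. Every entry is either kept or hits a later kept placement, so $u(S)\geqslant V$.

Now fix non-overlapping placements for the jobs of each $Q_\ell$. The final load of each such placement $(j,e)$ is at least $(1-\delta)u(j)$. An entry hits at most one of these placements through its job, and at most one in each $Q_\ell$ through its slot. So the loads sum to at most $(k+1)V\leqslant(k+1)u(S)$.
\end{proof}

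\subsection{Approximation Guarantee}

\begin{theorem}\label{thm:third}
Let $0<\epsilon<1/3$, and use Algorithm~\ref{alg:single} with $\delta=\epsilon$ as the subroutine. Then Algorithm~\ref{alg:swap} returns a $(1/3-\epsilon)$-MMS schedule in time polynomial in the input size and $1/\epsilon$.
\end{theorem}

\begin{proof}
The running time follows from Lemmas~\ref{lem:rounds} and~\ref{lem:single}. Use the notation of Lemma~\ref{lem:count}. We have $u_i(F_i(X_0))\leqslant t$ by Lemma~\ref{lem:stop}, so Lemmas~\ref{lem:count} and~\ref{lem:single} give
\[
k\cdot\MMS_i\leqslant(2k-1)\,t+\frac{(k+1)\,t}{1-\epsilon}\leqslant\frac{3k\,t}{1-\epsilon}.
\]
Therefore $u_i(X_i)\geqslant\frac{1-\epsilon}{3(1+\epsilon)}\,\MMS_i\geqslant(\frac13-\epsilon)\,\MMS_i$.
\end{proof}

\section{Conclusion and Future Directions}

Letting agents trade up against the charity removes the maximin shares from the algorithm, and one count then gives both existence and efficient computation. Lemmas~\ref{lem:stop}--\ref{lem:rounds} and Theorem~\ref{thm:exist} use only that feasibility is common to all agents and passes to subsets, so they hold for every hereditary set system. For FISP, it remains open whether the existential ratio $1/2$ of \cite{Hummel} can be reached in polynomial time.

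\end{document}
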